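\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\renewcommand{\thelemma}{\Roman{section}.\arabic{lemma}}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Prouhet--Tarry--Escott varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Prouhet--Tarry--Escott problem of size $n$ and degree $k<n$ is to
solve the equations
\begin{equation}\label{pte}
x_1^l+\dots+x_n^l=y_1^l+\dots+y_n^l,\qquad 1\le l\le k.
\end{equation}
A solution is called trivial if the $y_j$ are a permutation of the
$x_i$, and ideal if $k=n-1$. The complex solutions, taken up to
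translation and scaling, form a projective variety $X_{n,k}$ of
dimension $2n-k-2$. The ideal solutions of degrees $2$ and $3$ have
classical parametrisations, which may be found in Dickson's
book~\cite[pp.~52, 55--58]{Dic}. In higher degree only special families
have been found. We show that the general ideal solution of degree
$k\ge4$ cannot be parametrised, by determining the Kodaira dimension of
every $X_{n,k}$, and we bound the number of parameters that a special
family can have (Theorems~\ref{mainthm} and~\ref{subthm}).
\medskip

{\bf Theorem.} {\sl $X_{n,k}$ is rationally connected, of Kodaira
dimension~$0$, or of general type, according as $k(k+1)$ is less than,
equal to, or greater than $4n-2$. In particular the variety $X_{n,n-1}$
of ideal solutions is of general type if and only if $n\ge5$.

Moreover, every subvariety of $X_{n,n-1}$ of dimension at least
$30\sqrt n$ that contains a nontrivial solution is of general type.}
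\medskip

Surveys of the problem are given in \cite{BI}, \cite{Cho}
and~\cite{CMSV}. Over $\QQ$, parametric families of ideal solutions are
known for $n\le8$, and families coming from elliptic curves for
$n=10$~\cite{Smy} and $n=12$~\cite{CW}. The closest earlier result that
restricts the ideal solutions of every size is due to Vaughan and
Wooley~\cite{VW}: the number of nontrivial ones in positive integers up
to $B$ is $O(B^{\sqrt{4k+5}+\epsilon})$. That does not limit the number
of parameters, since a family of high degree contributes little to the
count. We are not aware of any previous determination of the Kodaira
dimension of $X_{n,n-1}$ for $n\ge5$. Our results are geometric, and do
not decide whether nontrivial ideal solutions in integers exist for
all~$n$.

The threshold $4n-2$ is what the adjunction formula would give if
$X_{n,k}$ were smooth, so the difficulty in the first statement lies in
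the singularities. As in the work of Tai~\cite{Tai} and of Harris and
Mumford~\cite{HM} on moduli spaces, we estimate the poles that forms
acquire on a resolution and then find enough forms that vanish to the
required order. For the second statement we use a geometric version of
an idea from~\cite{VW}, which is to exploit the product
identity~\eqref{product} below after singling out about $\sqrt n$ of the
variables.

\section{Background}

We work over $\CC$, and subvarieties are irreducible. Throughout,
$1\le k<n$ and
\[
N=2n,\qquad d=\tfrac12k(k+1)-N+1.
\]
Write $(z_1,\dots,z_N)=(x_1,\dots,x_n,y_1,\dots,y_n)$ and
$p_l=\sum x_i^l-\sum y_j^l$. A translation of all the coordinates changes
$p_l$ by a combination of $p_1,\dots,p_{l-1}$. So the cone
$C\subset\CC^N$ given by $p_1=\dots=p_k=0$ is the product of a line and
the affine cone over a subscheme
\[
X=X_{n,k}\subset\PP\big(\CC^N/\CC(1,\dots,1)\big)=\PP^{N-2}.
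\]

Put $P(t)=\prod(t-x_i)$ and $Q(t)=\prod(t-y_j)$. By Newton's identities,
\eqref{pte} is equivalent to $\deg(P-Q)<n-k$. In the ideal case $P-Q=c$
does not depend on $t$, and on putting $t=y_j$ we get
\begin{equation}\label{product}
\prod_{i=1}^n(y_j-x_i)=c\qquad\text{for every }j.
\end{equation}
An ideal solution is trivial exactly when $c=0$.

The next statement is of a standard kind: compare~\cite{GGP}.

\begin{proposition}\label{basic}
$X$ is a normal irreducible complete intersection of dimension $N-k-2$,
and lies in none of the hyperplanes $z_a=z_b$. At a singular point of $X$
the coordinates take at most $k-1$ distinct values, and each value is
taken by equally many $x_i$ and~$y_j$.
\end{proposition}

\begin{proof}
The map $z\mapsto(P,Q)$ is finite and surjective, and $C$ is the inverse
image of an affine subspace of codimension~$k$. Hence $C$ is a complete
intersection and each of its components maps onto that subspace. The
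subspace contains $(t^n-1,t^n-2)$, so no component lies in a hyperplane
$z_a=z_b$.

The Jacobian matrix of the $p_l$ is $(\pm lz_a^{l-1})$, which has rank
$k$ if the coordinates take at least $k$ values. The singular locus of
$C$ therefore has dimension at most $k-1$, and codimension at least
$N-2k+1\ge3$. By Serre's criterion $C$ is normal. Being a cone it is
connected, so it is irreducible.

Finally, $\sum R(x_i)=\sum R(y_j)$ for all polynomials $R$ of degree at
most~$k$. At a singular point we can take $R$ to be $1$ at one of the
values and $0$ at the others.
\end{proof}

Let $E$ be a prime divisor on a smooth variety $Z$, with local equation
$u$ and valuation $v=v_E$. For a rational $q$-form $\omega$, let
$\ord_E\omega$ be the largest $e$ such that $u^{-e}\omega$ is regular at
the generic point of~$E$. The order of a wedge product is at least the
sum of the orders of its factors.

\begin{lemma}\label{wedge}
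If $f_1,\dots,f_q$ are non-zero rational functions, then
\[
\ord_E(df_1\wedge\dots\wedge df_q)\ge v(f_1)+\dots+v(f_q)-1 .
\]
The order is non-negative if all the $v(f_i)$ are.
\end{lemma}

\begin{proof}
Each $df_i/f_i$ is the sum of $v(f_i)\,du/u$ and a regular form, and
$du\wedge du=0$. The second assertion is clear.
\end{proof}

Suppose that $Z$ is also projective. By a {\em weight} on $Z$ we mean a
non-zero linear function $w$ on $N^1(Z)_\RR$ that is non-negative on
effective divisors. A weight satisfies the product formula
\begin{equation}\label{pf}
\sum_Ew(E)v_E(f)=0,\qquad f\in\CC(Z)^*.
\end{equation}
We write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$, and define the degree of a
function with respect to $w$ by $\deg f=\sum_Ew(E)v_E(f)_-$.

\begin{lemma}\label{big}
A divisor $D$ on $Z$ is big if and only if $w(D)>0$ for every
weight~$w$. If $f_1,\dots,f_m$ is a transcendence basis of $\CC(Z)$, then
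$\sum\deg f_i>0$ for every weight.
\end{lemma}

\begin{proof}
The big cone is the interior of the closed convex cone spanned by the
effective divisors~\cite[Theorem~2.2.26]{Laz}, and the first assertion
follows by duality. Let $D$ be the sum of the polar divisors of
the~$f_i$. The monomials of degree at most $q$ in each $f_i$ give
$(q+1)^m$ independent sections of $qD$, so $D$ is big.
\end{proof}

\section{Differential forms}

For $J\subset\{1,\dots,N\}$ let $\Delta_J(z)$ be the Vandermonde
determinant of the $z_i$ with $i\in J$, and let $\Delta$ be that of all
$N$ coordinates. On the open set $U_{ab}\subset X$ where $z_a\ne z_b$ we
have affine coordinates $\zeta_i=(z_i-z_a)/(z_b-z_a)$. Choose $J$ with
$k$ elements, not containing $a$ or~$b$, and put
\[
\Omega_{ab}=\frac1{\Delta_J(\zeta)}
\bigwedge_{i\notin J\cup\{a,b\}}d\zeta_i .
\]

\begin{lemma}\label{residue}
Up to sign, $\Omega_{ab}$ does not depend on~$J$. It generates the
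dualising sheaf $\omega_X$ on $U_{ab}$, and
\begin{equation}\label{transition}
\Omega_{ab}=\pm\left(\frac{z_{b'}-z_{a'}}{z_b-z_a}\right)^{-d}\Omega_{a'b'} .
\end{equation}
In particular $\omega_X\cong\cO_X(d)$.
\end{lemma}

\begin{proof}
The Jacobian determinant of $p_1,\dots,p_k$ with respect to the
variables in $J$ is $\pm k!\,\Delta_J$. So $\pm\Omega_{ab}/k!$ is the
Poincar\'e residue on the affine complete intersection $U_{ab}$, which
gives the first two assertions.

On $C$ write $z_i=\alpha+\beta\zeta_i$, where $\alpha=z_a$ and
$\beta=z_b-z_a$. Then $k!$ times the Poincar\'e residue on $C$ is
\[
\pm\frac1{\Delta_J(z)}\bigwedge_{i\notin J}dz_i
=\pm\beta^{-d-1}\,d\alpha\wedge d\beta\wedge\Omega_{ab}.
\]
Passing to $a'$, $b'$ replaces $\alpha$ by $\alpha+\beta\zeta_{a'}$ and
$\beta$ by $\beta(\zeta_{b'}-\zeta_{a'})$. Since $\Omega_{a'b'}$ is a
form of top degree on $X$, comparing the two expressions for the residue
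gives~\eqref{transition}.
\end{proof}

Fix a resolution $\pi:\tilde X\to X$ and let $H$ be the pullback of the
hyperplane class. Given a prime divisor $E\subset\tilde X$, choose $a$,
$b$ so that $U_{ab}$ meets $\pi(E)$, and normalise the coordinates by
$z_a=0$, $z_b=1$. The $z_i$ are then rational functions with
$v(z_i)\ge0$. Put
\[
A(E)=1+\ord_E\Omega_{ab},\qquad \delta(E)=v(\Delta)\Big/\binom N2 .
\]
Thus $A(E)$ is the log discrepancy of $E$, and
\begin{equation}\label{classes}
K_{\tilde X}\sim dH+\sum_E\big(A(E)-1\big)E,\qquad
H\sim_\QQ\sum_E\delta(E)E .
\end{equation}
Note that $A(E)$ is an integer, that $\delta(E)\ge0$, and that
$A(E)\ge1$ unless $\pi(E)$ lies in the singular locus.

\section{Clusters}

We keep the divisor $E$ and the normalisation just chosen. For each
integer $s\ge1$, the condition $v(z_i-z_j)\ge s$ is an equivalence
relation on $\{1,\dots,N\}$. A class $S$ with at least two elements will
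be called a {\em cluster} of depth~$s$. There are finitely many
clusters, and $2\le|S|\le N-1$. In sums over clusters, a set is counted
once for every depth at which it occurs. With this convention
\begin{equation}\label{vdm}
v(\Delta_J)=\sum_S\binom{|S\cap J|}2 .
\end{equation}

\begin{lemma}\label{oneJ}
For every set $J$ of $k$ indices,
\[
A(E)\ge\sum_S\left(|S\setminus J|-1-\binom{|S\cap J|}2\right).
\]
\end{lemma}

\begin{proof}
List the indices outside $J$ as $i_0,\dots,i_M$, where $M=N-k-1$. For
$l\ge1$ put $\mu_l=\max_{l'<l}v(z_{i_l}-z_{i_{l'}})$. Then $\mu_l\ge s$
exactly when $i_l$ is not the first member of the list in its class of
depth~$s$. Hence
\[
\sum_{l=1}^M\mu_l=\sum_S\big(|S\setminus J|-1\big)_+ .
\]
Now use the coordinates $\zeta_i$ belonging to $a'=i_0$ and $b'=i_1$. The
form $d\zeta_{i_2}\wedge\dots\wedge d\zeta_{i_M}$ is unchanged if we
subtract from each $\zeta_{i_l}$ an earlier coordinate in the list. By
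Lemma~\ref{wedge} its order is at least
$\sum_{l\ge2}(\mu_l-\mu_1)-1$. Also
$v(\Delta_J(\zeta))=v(\Delta_J(z))-\binom k2\mu_1$.
So~\eqref{transition} gives
\[
A(E)\ge\sum_{l=1}^M\mu_l-v(\Delta_J(z))+\left(\binom k2-M-d\right)\mu_1 .
\]
The coefficient in the last term is zero, and we conclude
by~\eqref{vdm}.
\end{proof}

Define a concave quadratic function by
\[
g(b)=(N-b)\big((N-1-k)b-N+1\big).
\]
Since $N-1-k\ge n$, it takes positive integer values for
$b=2,\dots,N-1$.

\begin{proposition}\label{average}
For every prime divisor $E\subset\tilde X$,
\[
A(E)+d\,\delta(E)\ge\frac1{N(N-1)}\sum_Sg(|S|).
\]
\end{proposition}

\begin{proof}
Average Lemma~\ref{oneJ} over all $J$. A cluster of size $b$ contributes
\[
b-1-\frac{kb}N-\binom k2\frac{b(b-1)}{N(N-1)}
\]
to the result, and it contributes $b(b-1)/\big(N(N-1)\big)$ to
$\delta(E)$. As $\binom k2-d=N-1-k$, its total contribution is
\[
b-1-\frac{kb}N-(N-1-k)\frac{b(b-1)}{N(N-1)}=\frac{g(b)}{N(N-1)}.\qedhere
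\]
\end{proof}

This will suffice when $d\le0$. When $d>0$ we need the right-hand side
to exceed~$1$ over the singular locus.

\begin{proposition}\label{exceeds}
If $d>0$ and $\pi(E)$ lies in the singular locus of $X$, then
$\sum_Sg(|S|)>N(N-1)$.
\end{proposition}

\begin{proof}
From $d>0$ and $k<n$ we get $n\ge5$, so $N\ge10$. By
Proposition~\ref{basic} the classes of depth~$1$ have even size, and
their number is between $2$ and $k-1\le n-2$. So either two of them have
size at least~$4$, or one has size $2e$ with $3\le e\le n-1$ and the
others have size~$2$.

In the first case both sizes lie in $[4,N-4]$. Using $k\le n-1$ we find
\[
g(4)\ge(N-4)(N+1),\qquad g(N-4)\ge2N^2-12N+4 .
\]
Both numbers exceed $N(N-1)/2$ for $N\ge10$, and the result follows by
concavity.

In the second case, suppose first that $k\le n-2$. Then $g(2)\ge3(N-2)$
and
\[
g(6)+g(2)\ge2N^2-2N-48,\qquad g(N-2)+g(2)\ge N^2+N-8 .
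\]
Both numbers exceed $N(N-1)$, and therefore so does $g(2e)+g(2)$.

There remains the second case with $k=n-1$. Applying~\eqref{product} to
a $y_j$ in the large class gives $v(c)\ge e$. Applying it to a class of
size~$2$, consisting of $x_i$ and $y_j$ say, gives $v(y_j-x_i)=v(c)$. So
that class is a cluster at each of the depths $1,\dots,e$, and the sum is
at least $g(2e)+eg(2)$. This is a concave function of $e$. Its values at
$e=3$ and $e=n-1$ are
\[
2N^2-8N-12\qquad\text{and}\qquad N^2-4N+2+\tfrac12(N-2)^2,
\]
and both exceed $N(N-1)$ for $N\ge10$.
\end{proof}

\section{Heights}\label{heights}

In this section and the next, $Y\subset X_{n,n-1}$ is a subvariety of
dimension $m\ge30\sqrt n$ containing a nontrivial solution, $Z$ is a
smooth projective model of $Y$, and $w$ is a fixed weight on~$Z$. We put
\[
r=\lfloor\sqrt n\rfloor .
\]
Since $m<n$, we have $r\ge30$.

Only finitely many points of $X_{n,n-1}$ have all the $x_i$ equal. So
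after renumbering we may normalise by $x_1=0$ and $x_2=1$, and regard
the $x_i$ and $y_j$ as generators of $\CC(Z)$. By~\eqref{product} none of
the functions $y_j-x_i$ is zero. The $x_i$ are roots of $Q(t)-Q(0)$, so
some of the $y_j$ form a transcendence basis, and we may take it to be
$y_1,\dots,y_m$.

For a prime divisor $E\subset Z$ and a non-empty set
$I\subset\{1,\dots,n\}$, put
\[
\nu_{ij}=v_E(y_j-x_i),\qquad \mu_j(I,E)=\max_{i\in I}\nu_{ij},\qquad
h_j(I)=\sum_Ew(E)\mu_j(I,E).
\]
Thus $h_j(I)$ is the height of the projective point with coordinates
$1/(y_j-x_i)$, $i\in I$. It does not decrease when $I$ is enlarged.
Choose $i_0$ so that $\deg x_{i_0}$ is as large as possible, and put
$I_0=\{1,2,i_0\}$.

\begin{lemma}\label{compare}
If $I\supset I_0$, then for all $i$ and $j$ in $\{1,\dots,n\}$
\[
\deg y_j\le h_j(I),\qquad \deg x_i\le2h_j(I),\qquad
h_j(I\cup\{i\})\le4h_j(I),
\]
and $h_j(I)>0$.
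\end{lemma}

\begin{proof}
Write $y=y_j$ and $\mu=\mu_j(I,E)$. We have
\[
\mu\ge\max\big(v(y),v(y-1)\big)=v(y)+v(y-1)+v(y)_-,
\]
so the first inequality follows from~\eqref{pf}.

For the second it is enough to consider $x=x_{i_0}$. The functions
$f_1=1/y$, $f_2=1/(y-1)$ and $f_3=1/(y-x)$ have valuation at least
$-\mu$, and
\[
x=\frac{f_2(f_3-f_1)}{f_3(f_2-f_1)} .
\]
Hence $v(x)_-\le v\big(f_3(f_2-f_1)\big)+2\mu$, and we use~\eqref{pf}
again.

Next, $\mu\ge-v(y)_-$ and $\nu_{ij}\ge-v(y)_--v(x_i)_-$, so
\[
(\nu_{ij}-\mu)_+\le\nu_{ij}+v(y)_-+v(x_i)_- .
\]
Summing over $E$ gives $h_j(I\cup\{i\})-h_j(I)\le\deg y+\deg x_i$, which
is at most $3h_j(I)$.

Finally, suppose that $h_j(I)=0$. Then $y_j$ and all the $x_i$ are
regular along every $E$ with $w(E)>0$. So are the coefficients of the
monic polynomial $Q=P-P(y_j)$, and hence so are its roots. Thus
$y_1,\dots,y_m$ all have degree zero, contrary to Lemma~\ref{big}.
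\end{proof}

We want a set $I$ with about $r$ elements for which many of the $h_j(I)$
are large. To say how large, let $e_j(s)$ be the number of $i$ in
$\{1,\dots,n\}$ with $\nu_{ij}\ge s$, and define
\[
\tau_j(E)=\sum_{s\in\ZZ}\min\left(1-\frac{e_j(s)}n,\ \frac{re_j(s)}n\right),
\qquad T_j=\sum_Ew(E)\tau_j(E).
\]
Both sums are finite, and neither involves~$I$. If $T_j$ were zero then
$\nu_{ij}$ would be independent of $i$ whenever $w(E)>0$, and
$h_j(I_0)$ would vanish by~\eqref{pf}. So $T_j>0$.

\begin{lemma}\label{increment}
For every non-empty $I$,
\[
T_j\le h_j(I)+\frac{r+1}n\sum_{i=1}^n\big(h_j(I\cup\{i\})-h_j(I)\big).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_j(I,E)$. In the definition of $\tau_j(E)$, bound the
minimum by its first entry if $s\le\mu$ and by its second if $s>\mu$.
This gives
\begin{align*}
\tau_j(E)&\le\frac1n\sum_i(\mu-\nu_{ij})_++\frac rn\sum_i(\nu_{ij}-\mu)_+\\
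&=\mu-\frac1n\sum_i\nu_{ij}+\frac{r+1}n\sum_i(\nu_{ij}-\mu)_+ .
\end{align*}
Multiply by $w(E)$, sum over $E$ and apply~\eqref{pf}.
\end{proof}

We now build $I$ by the greedy procedure that is usual for submodular
functions (cf.~\cite{NWF}).

\begin{proposition}\label{choice}
There is a set $I\supset I_0$ with $r+4$ elements such that
$T_j\le6h_j(I)$ for at least half of the indices $j\le m$.
\end{proposition}

\begin{proof}
For $I\supset I_0$, call $j\le m$ bad if $h_j(I)<T_j/6$, and put
\[
\Phi(I)=\sum_{j=1}^m\min\left(\frac{h_j(I)}{T_j},\ \frac23\right).
\]
Suppose that more than $m/2$ indices are bad. Then
$\Phi(I)<\frac m2(\frac16+\frac23)=\frac{5m}{12}$.

For bad $j$ and any $i$, Lemma~\ref{compare} gives
$h_j(I\cup\{i\})<\frac23T_j$, so the truncation at $\frac23$ has no
effect. By Lemma~\ref{increment}, adjoining $i$ to $I$ therefore
increases the $j$th term of $\Phi$ by more than $5/\big(6(r+1)\big)$ on
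average over~$i$. No term decreases. Hence for some $i$
\[
\Phi(I\cup\{i\})>\Phi(I)+\frac{5m}{12(r+1)} .
\]
Since $\Phi(I_0)\ge0$, after at most $r+1$ such steps we reach a set for
which at most $m/2$ indices are bad. It has at most $r+4$ elements, and
enlarging it creates no new bad indices.
\end{proof}

\section{Polar divisors}\label{polar}

From now on $I$ is the set given by Proposition~\ref{choice}, and we
write $h_j=h_j(I)$ and $\mu_j(E)=\mu_j(I,E)$. Each application of
Lemma~\ref{wedge} may cost a simple pole, so we need to bound the total
weight of the divisors at which this happens. The tool is
equation~\eqref{product}, which shows that
\begin{equation}\label{rows}
\sum_{i=1}^n\nu_{ij}=v_E(c)\quad\text{is independent of }j .
\end{equation}

Say that $l\in\{1,\dots,n\}$ is {\em flat} along $E$ if the maximum
$\sigma_l$ of $\nu_{1l},\dots,\nu_{nl}$ is attained more than $n-r$
times. In that case it is attained in $I$, so $\mu_l(E)=\sigma_l$. If
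$l$ is not flat then $1\le e_l(\sigma_l)\le n-r$, so
\begin{equation}\label{notflat}
\tau_l(E)\ge r/n .
\end{equation}

\begin{lemma}\label{flat}
Let $l$ be flat along $E$, and let $j$ be any index.

{\rm(i)} If $v(y_j-y_l)\ge\sigma_l$, then $\nu_{ij}=\nu_{il}$ for all~$i$.

{\rm(ii)} If $v(y_j-y_l)<\sigma_l$, then $\tau_j(E)\ge r-1$.
\end{lemma}

\begin{proof}
In case (i) we have $\nu_{ij}\ge\nu_{il}$ for all $i$, and~\eqref{rows}
forces equality.

In case (ii) put $\rho=v(y_j-y_l)$. Then
$\min(\nu_{ij},\rho)=\min(\nu_{il},\rho)$ for all $i$, so
by~\eqref{rows}
\[
\sum_{s>\rho}e_j(s)=\sum_{s>\rho}e_l(s)\ge e_l(\sigma_l)>n-r .
\]
If $\nu_{il}=\sigma_l$ then $\nu_{ij}=\rho$. So for $s>\rho$ we have
$e_j(s)\le r-1$, and hence $(r+1)e_j(s)\le n$. For these $s$ the minimum
in the definition of $\tau_j(E)$ is therefore $re_j(s)/n$, and
$\tau_j(E)\ge r(n-r)/n\ge r-1$.
\end{proof}

Call $E$ {\em ordinary} if there is a flat index $l$ with
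$\sigma_l=v(y_l)=0$, and {\em special} otherwise. If all the $\nu_{ij}$
vanish then $E$ is ordinary, so there are only finitely many special
divisors. Let $W$ be the sum of their weights, and let $W_j$ be the sum
of the weights of the ordinary divisors with $\mu_j(E)\ne0$.

\begin{lemma}\label{weights}
For every $j$,
\[
W_j\le\min\left(h_j,\ \frac{T_j}{r-1}\right)
\qquad\text{and}\qquad
W\le\frac nrT_j+3h_j .
\]
\end{lemma}

\begin{proof}
Let $E$ be ordinary, with $l$ as in the definition, and suppose that
$\mu_j(E)\ne0$. Since $\mu_l(E)=0$, we are in case (ii) of
Lemma~\ref{flat}. So $\tau_j(E)\ge r-1$ and $v(y_j)=v(y_j-y_l)<0$. As
$\deg y_j\le h_j$, this proves the first inequality.

Now let $E$ be special. If $\tau_j(E)<r/n$ then $j$ is flat,
by~\eqref{notflat}, and $v(y_j)=\nu_{1j}\le\sigma_j=\mu_j(E)$. The two
ends of this inequality are not both zero, so either $v(y_j)<0$ or
$\mu_j(E)>0$. It follows that
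\[
W\le\frac nrT_j+\deg y_j+\sum_Ew(E)\mu_j(E)_+ .
\]
The last sum equals $h_j+\sum_Ew(E)\mu_j(E)_-$, which is at most
$h_j+\deg y_j$ because $\mu_j(E)\ge v_E(y_j)$.
\end{proof}

\begin{proposition}\label{canonical}
There is a set $J\subset\{1,\dots,m\}$ with $|J|\ge m-r-2$ such that
\[
w(K_Z)\ge\sum_{j\in J}(h_j-W_j)-2(r+2)\deg x_{i_0}-W .
\]
\end{proposition}

\begin{proof}
Choose $I'\subset I$ so that $(x_i)_{i\in I'}$ is a transcendence basis
of the field generated by $(x_i)_{i\in I}$. Since $x_1$ and $x_2$ are
constant, $|I'|\le r+2$. Complete it to a transcendence basis of
$\CC(Z)$ by functions $y_j$ with $j\in J\subset\{1,\dots,m\}$. Then
\[
\omega=\bigwedge_{i\in I'}dx_i\wedge\bigwedge_{j\in J}dy_j
\]
is a non-zero $m$-form, and $w(K_Z)=\sum_Ew(E)\ord_E\omega$.

Fix $E$. Every $dx_i$ with $i\in I$ is a combination of those with
$i\in I'$. So without changing $\omega$ we may replace each $dy_j$ by
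$d(y_j-x_i)$, where $i\in I$ is chosen with $\nu_{ij}=\mu_j(E)$. By
Lemma~\ref{wedge} we have $\ord_Edx_i\ge-2v(x_i)_-$ for $i\in I'$, and
\[
\ord_E\omega\ge-2\sum_{i\in I'}v(x_i)_-+\sum_{j\in J}\mu_j(E)-1 .
\]
The final $-1$ can be omitted if $\mu_j(E)=0$ for all $j\in J$. The
divisors at which it is needed thus have total weight at most
$W+\sum_{j\in J}W_j$. Summing over $E$ gives the result.
\end{proof}

\section{Final estimates}

Both parts of the theorem now follow from the inequalities above.

\begin{theorem}\label{mainthm}
$X_{n,k}$ is of general type if $k(k+1)>4n-2$. Otherwise it has
canonical singularities; it has Kodaira dimension~$0$ if $k(k+1)=4n-2$,
and it is rationally connected if $k(k+1)<4n-2$.
\end{theorem}

\begin{proof}
The three cases are $d>0$, $d=0$ and $d<0$.

Suppose that $d\le0$. If $\pi(E)$ lies in the singular locus then $E$
has at least one cluster, and Proposition~\ref{average} gives $A(E)>0$.
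Since $A(E)$ is an integer, we have $A(E)\ge1$ for every $E$, so $X$ has
canonical singularities. If $d=0$ then $\omega_X$ is trivial and all the
plurigenera of $\tilde X$ are~$1$. If $d<0$ then $-K_X$ is ample. A
normal projective variety with log terminal singularities and ample
anticanonical class is rationally connected, by the theorem of
Zhang~\cite{Zha} and of Hacon and McKernan~\cite{HMc}.

Suppose that $d>0$, and put $\theta=1/\big(N(N-1)\big)$ and
$\epsilon=\theta^2/2$. We claim that
\begin{equation}\label{final}
A(E)+(d-\epsilon)\delta(E)\ge1
\end{equation}
for every $E$. This is clear if $\pi(E)$ meets the smooth locus. If not,
put $G=\sum_Sg(|S|)$. This is an integer, so
Proposition~\ref{exceeds} gives $\theta G\ge1+\theta$. Each cluster
contributes at most $1$ to $\delta(E)$ and at least $1$ to $G$, so
$\delta(E)\le G$. By Proposition~\ref{average} the left-hand side
of~\eqref{final} is at least
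\[
(\theta-\epsilon)G\ge(1-\theta/2)(1+\theta)\ge1,
\]
as claimed. It follows from~\eqref{classes} and~\eqref{final} that
$K_{\tilde X}-\epsilon H$ is $\QQ$-linearly equivalent to an effective
divisor. Since $H$ is big, so is $K_{\tilde X}$.
\end{proof}

\begin{theorem}\label{subthm}
A subvariety of $X_{n,n-1}$ that contains a nontrivial solution and has
dimension $m\ge30\sqrt n$ is of general type.
\end{theorem}

\begin{proof}
We use the notation of Sections~\ref{heights} and~\ref{polar}. By
Lemma~\ref{big} it is enough to show that $w(K_Z)>0$ for each
weight~$w$.

Take $J$ as in Proposition~\ref{canonical}, and let $J_1$ be the set of
$j\in J$ with $T_j\le6h_j$. By Proposition~\ref{choice},
\[
|J_1|\ge m/2-r-2\ge14r-2 .
\]
Let $h$ be the least of the $h_j$ with $j\in J_1$. By
Lemma~\ref{compare} we have $h>0$ and $\deg x_{i_0}\le2h$.

Lemma~\ref{weights} shows that $h_j-W_j\ge0$ for all $j$. Since
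$r\ge30$, it also shows that
\[
h_j-W_j\ge\left(1-\frac6{r-1}\right)h_j\ge\frac{23}{29}h
\qquad\text{for }j\in J_1 .
\]
We have $n\le r^2+2r$, so the same lemma, applied to an index $j\in J_1$
with $h_j=h$, gives $W\le\big(6(r+2)+3\big)h$. Substituting in
Proposition~\ref{canonical}, we obtain
\[
\frac{w(K_Z)}h\ge\frac{23}{29}(14r-2)-10(r+2)-3=\frac{32r-713}{29}>0 .\qedhere
\]
\end{proof}

Some hypothesis on the dimension is necessary. If $n\ge3$ and $\xi$ is a
primitive $n$th root of unity, then
\[
x_i=\xi^is+\xi^{-i}s^{-1},\qquad y_i=\xi^iu+\xi^{-i}u^{-1}
\]
describes a rational surface in $X_{n,n-1}$. These are the solutions
coming from Chebyshev polynomials, used over finite fields
in~\cite{CMSV}. We do not know whether $30\sqrt n$ can be replaced by a
constant.

We end with the consequences for the Diophantine problem. The first
applies to constructions by elliptic curves as well as to those by
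rational functions. The second depends on the Bombieri--Lang conjecture,
that the points of a positive-dimensional variety of general type over a
number field are not Zariski dense.

\begin{corollary}
Let $n\ge5$, so that the degree $k=n-1$ is at least~$4$.

{\rm(i)} Let $V$ be the product of a projective space and an abelian
variety. If the image of a rational map $V\dashrightarrow X_{n,n-1}$
contains a nontrivial solution, then its dimension is less than
$\min(n-1,30\sqrt n)$. In particular no finite collection of such
families gives the general complex ideal solution.

{\rm(ii)} If the Bombieri--Lang conjecture holds, then the nontrivial
ideal solutions of size $n$ over any fixed number field lie in a closed
subset of $X_{n,n-1}$ of dimension less than $\min(n-1,30\sqrt n)$.
\end{corollary}

\begin{proof}
The tangent bundle of $V$ is globally generated, so a non-zero covariant
tensor on $V$ has no zeros. A variety of general type of positive
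dimension has a non-zero pluricanonical form vanishing at a prescribed
general point, so it cannot be dominated by~$V$. Since
$\dim X_{n,n-1}=n-1$, part (i) follows from Theorems~\ref{mainthm}
and~\ref{subthm}. For (ii), apply the same theorems to the components of
the Zariski closure of the set of solutions in question.
\end{proof}

\end{document}
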